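# Real Crossings of the Chromatic Zero Locus for the Potts Antiferromagnet with Next-Nearest-Neighbor Couplings on Strips of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature $q$-state Potts antiferromagnet on infinitely long strips of the square lattice with next-nearest-neighbor couplings. For torus and Klein bottle boundary conditions and every width $L_y\ge3$, we prove that the singular locus $\mathcal B$ of the ground-state degeneracy $W(q)$ meets the half-line $q\le4$ exactly at $q=0,2,4$. We also identify the dominant eigenvalue between these points. This was previously known for $L_y=3$. For cyclic strips of every width, the only points of $\mathcal B$ below $q=3$ are $0$ and $2$, and $q_c\ge4$. The crossings at $0$ and $2$ are a case of a theorem for general cross sections, in which arbitrarily many even integers can occur.

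## I. Introduction

The zero-temperature partition function of the Potts antiferromagnet on a graph $G$ with $n$ vertices is the chromatic polynomial $P(G,q)$. The ground-state entropy per site is $k_B\ln W$, where $W=\lim P^{1/n}$. For complex $q$ we take $|W|=\limsup|P|^{1/n}$ at generic points and extend it by continuity. The locus $\mathcal B$ consists of the points near which $\ln|W|$ is not harmonic. It describes the continuous accumulation of chromatic zeros [3], and its largest real point is denoted $q_c$.

Adding both diagonals to each face of the square lattice gives the nonplanar lattice $sq_d$. Chang and Shrock [1] solved several narrow strips of this lattice; see also [2]. For the cyclic strips with $L_y=2,3$ and the torus strip with $L_y=3$, they found that $\mathcal B$ passes through $q=0,2,4$.

For planar strips, such crossings are predicted by the theory of the Berker–Kadanoff phase [4,5]. Jacobsen and Salas [6,7] conjectured, from exact computations at finite widths, that on nonplanar strips the nonnegative integers take over the role of the Beraha numbers. We know of no earlier proof of this pattern for a nonplanar lattice at arbitrary width.

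Let $H$ be a connected graph with $L=L_y$ vertices. The strip $G_m$ consists of $m$ copies of $H$ in a cycle. Sites $u,v$ of consecutive copies are adjacent if $u=v$ or if $uv$ is an edge of $H$. A path $H$ gives the cyclic strip $(FBC_y,PBC_x)$ of $sq_d$, and a circuit gives the torus strip $(PBC_y,PBC_x)$. Joining the ends by a reflection, denoted $TPBC_x$, gives the Möbius and Klein bottle strips.

Put $I_0=(-\infty,0)$, $I_k=(2k-2,2k)$ for $k\ge1$, and
$$c_k(q)=\binom qk-\binom q{k-1},\qquad\text{so that}\quad c_0=1,\quad c_1=q-1,\quad c_2=\tfrac12q(q-3).$$
We say that *level $k$ dominates* at $q$ if a single transfer-matrix eigenvalue has the largest modulus, and this is the Perron eigenvalue $\rho_k$ of the matrix $A_k$ defined in Section II. In that case
$$P(G_m,q)=(-1)^n\rho_k^m\,[c_k(q)+o(1)],\qquad |W|=\rho_k^{1/L}.\tag{1.1}$$

**Theorem 1.** For the torus and Klein bottle strips of $sq_d$ of every width $L\ge3$,
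$$\mathcal B\cap(-\infty,4]=\{0,2,4\}.$$
Level $k$ dominates on $I_k$ for $k=0,1,2$.

**Theorem 2.** Suppose that every edge of $H$ lies in a complete subgraph $K_\omega$, with $\omega\ge2$. Then the real points of $\mathcal B$ below $\omega+1$ are exactly the nonnegative even integers below $\omega+1$. Level $k$ dominates on $I_k\cap(-\infty,\omega+1)$.

The only zero of $c_k$ in $I_k$ is $2k-1$. Thus the positive odd integers are the isolated limiting points in these ranges.

We use the known decomposition of the transfer matrix into levels [7–10]. Positivity is obtained by eliminating vertices adjacent to cliques, an idea used by Dong and Koh [11] for zero-free intervals. Maps between adjacent levels at special integer $q$ are known from the partition algebra [8]. The main additional steps are an identity for such a map at every $q$ (Lemma 3), and an elimination scheme on $sq_d$ that stays positive up to $q=4$ (Lemma 6).

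## II. Transfer Matrices for Arbitrary Width

Throughout this section every edge of $H$ lies in a $K_\omega$. For paths and circuits we take $\omega=2$.

### A. Graphs with terminals

Let $\Gamma$ be a graph in which some vertices, the *terminals*, carry one or more labels. The other vertices are *inner*. For a partition $\tau$ of the labels, set
$$z_\Gamma(\tau)=(-1)^{|V(\Gamma)|-|\tau|}\sum_F(-1)^{|F|}q^{i(F)},\qquad[\Gamma]=\sum_\tau z_\Gamma(\tau)\,\tau .$$
The sum runs over edge sets $F$ whose components induce $\tau$, and $i(F)$ counts the components without terminals.

A loop makes $[\Gamma]$ vanish, parallel edges may be merged, and an isolated inner vertex gives a factor $-q$. For an edge $e$ that is not a loop,
$$[\Gamma]=[\Gamma-e]+[\Gamma/e].\tag{2.1}$$
Induction with (2.1) shows that $z_\Gamma\ge0$ if $\Gamma$ has no inner vertices. It also shows that $z_\Gamma\ge0$ for $q<0$. In the latter case, for loopless $\Gamma$, we have $z_\Gamma(\tau)>0$ exactly when some $F$ induces $\tau$.

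Two further rules follow from the definition.

- **(U)** Removing a label $X$ multiplies $\tau$ by $-q$ if $X$ is alone in its block, and by $1$ otherwise.
- **(J)** Identifying two distinct terminals joins their blocks. The factor is $+1$ if the blocks were different and $-1$ if they were the same.

Let $v$ be an inner vertex with distinct neighbors $u_1,\dots,u_d$. Let $\Gamma_j$ be $\Gamma-v$ with the edges $u_ju_i$, $i<j$, added. Applying (2.1) to the edges at $v$ gives
$$[\Gamma]=-q[\Gamma-v]+\sum_{j=1}^d[\Gamma_j].\tag{2.2}$$
If $u_1,\dots,u_s$ form a clique, this becomes
$$[\Gamma]=(s-q)[\Gamma-v]+\sum_{j>s}[\Gamma_j].\tag{2.3}$$
If $u_1,u_2,u_3$ form a triangle and $d\ge4$, expanding $\Gamma_4$ by (2.1) gives
$$[\Gamma]=(4-q)[\Gamma-v]+\sum_{i=1}^3[(\Gamma-v)_{u_4=u_i}]+\sum_{j\ge5}[\Gamma_j].\tag{2.4}$$
Here an identification of adjacent vertices gives zero.

### B. Levels

A *state* $s$ of level $k$ is a partition of $V(H)$ into independent sets, with $k$ of its blocks marked. It is *discrete* if all blocks are singletons.

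Take two consecutive slices, with sites $a_u$ and $b_u$ and all their edges. Contract the blocks of $s$ in slice $a$, and call the result $G_s$. Its terminals are the marked blocks (the *marks*) and the sites $b_u$.

A block of $\tau$ is *live* if it meets slice $b$. From $[\Gamma]$ we form two vectors of states:

- $\Gamma^\bullet$ keeps those $\tau$ in which the marks lie in distinct live blocks.
- $\Gamma^\dagger$ keeps those $\tau$ in which one mark is alone and the others lie in distinct live blocks.

In both cases $\tau$ is restricted to slice $b$, and the live blocks containing marks become marked. Partitions with a non-independent block are discarded. Define
$$A_ks=G_s^\bullet,\qquad Rs=G_s^\dagger .$$
Let $\hat A_k$ be the version of $A_k$ with distinguishable marks.

The matrix $\hat A_k$ commutes with the permutations of the marks. For each partition $\lambda$ of $k$, it therefore contains $f^\lambda$ copies of a block $A_{k,\lambda}$, where $f^\lambda$ is the dimension of the corresponding representation of $S_k$. The symmetric block is $A_{k,(k)}=A_k$. The trace formula for the partition algebra [7–10] states that
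$$P(G_m,q)=(-1)^n\sum_{k=0}^L\sum_{\lambda\vdash k}c_\lambda(q)\operatorname{tr}A_{k,\lambda}^m,\qquad c_\lambda=\frac{f^\lambda}{k!}\prod_{i=1}^k(q-k-\lambda_i+i),\tag{2.5}$$
and $c_{(k)}=c_k$. Our matrices differ from the usual ones by the factor $(-1)^L$, by conjugation with the signs $(-1)^{\#\text{blocks}}$, and by the omission of non-independent partitions, whose columns vanish.

All $c_\lambda$ have positive leading coefficient, so no eigenvalue cancels identically in (2.5). Hence $|W|^L=\rho$, the largest spectral radius of all the blocks. We write $\rho_k$ for the spectral radius of $A_k$.

**Lemma 1.** If a single simple eigenvalue has the largest modulus at $q_0$, then $q_0\notin\mathcal B$. If $\rho_k=\rho$ at $q_0$, but $\rho_k<\rho$ at points arbitrarily close to $q_0$, then $q_0\in\mathcal B$.

*Proof.* In the first case the eigenvalue is analytic and remains dominant nearby. For the second case, the logarithm of the spectral radius of an analytic matrix is subharmonic [12]. If $\ln\rho$ were harmonic near $q_0$, then $\ln\rho_k-\ln\rho\le0$ would attain its maximum at $q_0$. It would then vanish near $q_0$. ∎

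A *term* is a loopless graph without inner vertices that contains the edges of slice $b$, and in which each mark is adjacent to all sites of some $K_\omega$ in that slice. A state $s$ is *$Q$-positive* if $[G_s]$ is a combination of terms whose coefficients are polynomials in $Q-q$ with nonnegative coefficients.

**Lemma 2.** If all states of level $k$ are $Q$-positive, then for $q<Q$ the matrix $\hat A_k$ is primitive with positive diagonal. So is $A_0$ for $q<0$.

*Proof.* An entry is positive for all $q<Q$ as soon as it is positive at one negative $q<Q$. It therefore suffices to find edge sets $F$ that realize the required transitions. Using edges $a_ub_u$, every state leads to itself and to a discrete state.

Now let $s$ be a state and $vw$ an edge of $H$, with $v$ in block $B$ and $w$ in block $B'$. Exchange $v$ and $w$ between these blocks. Then detach, as unmarked singletons, the neighbors of $w$ remaining in $B$ and the neighbors of $v$ remaining in $B'$. The resulting state leads to $s$: join $a_w$ to $b_v$ and to the sites of slice $b$ corresponding to those detached from $B$, do likewise for $a_v$, and use $a_ub_u$ at the unchanged sites.

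If $s$ is not discrete, choose two sites $u,v$ in a common block at minimal distance, and let $w$ follow $v$ on a shortest path to $u$. The move either increases the number of blocks or decreases the minimal distance. Thus $s$ can be reached from a discrete state. On discrete states the moves are the transpositions along edges of $H$, and these generate $S_L$. ∎

The same reasoning shows that $R\ge0$ on $Q$-positive states for $q<Q$. If $s$ is discrete, $Rs$ has a positive component on each state obtained by removing one mark.

### C. A relation between adjacent levels

Define a nonnegative matrix $D$ from level $k+1$ to level $k$ by
$$Ds=\sum_X(s\text{ with }X\text{ unmarked})+2\sum_{\{X,Y\}}(s\text{ with }X,Y\text{ joined into one marked block}).$$
The sums run over the marks and the pairs of marks. Non-independent joins are discarded.

**Lemma 3.** For all $q$,
$$A_kD-DA_{k+1}=(2k-q)R.\tag{2.6}$$

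*Proof.* Compute $A_kDs$ from $[G_s]$ by rules (U) and (J). A discarded join corresponds to a loop and contributes zero. A partition $\tau$ can contribute only if at least $k$ live blocks contain marks. There are three cases.

1. The $k+1$ marks lie in distinct live blocks. These partitions give $DA_{k+1}s$.
2. Two marks $X,Y$ share a live block. Unmarking $X$, unmarking $Y$ and joining them give $1+1-2=0$. Every other operation leaves two marks in one block.
3. One mark $X$ is alone. Unmarking it gives $-q$, and joining it to each of the other $k$ marks gives $2$. These partitions give $(2k-q)Rs$. ∎

### D. Ordering of the levels

Level 0 is not positive for $q>0$ and needs a separate bound.

**Lemma 4.** Let $0\le q\le2\omega$. Let $K$ be a convex cone of nonnegative level-1 vectors, with nonempty interior, that contains $\Gamma^\bullet$ for every term with one mark. Suppose that $\sum_sy_s[G_s]$ is a nonnegative combination of terms for each $y\in K$. Then $\rho_0\le\rho_1$.

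*Proof.* By (2.6), a term $\Gamma$ with mark $X$ contributes $D\Gamma^\bullet-q\Gamma^\dagger$ to $A_0Dy$. If $X$ has been identified with a site of slice $b$, then $\Gamma^\dagger=0$.

Otherwise, let $\Gamma_*$ be $\Gamma$ with all edges at $X$ deleted except those to its clique $K_\omega$. By (2.1), $[\Gamma]-[\Gamma_*]$ is a sum of terms. Also $D\Gamma_*^\bullet=\omega\Gamma^\dagger$, since $X$ attaches to exactly one vertex of the clique. Hence there are $y',y''\in K$ with
$$A_1y=y'+y'',\qquad A_0Dy=D\big(y'+(1-q/\omega)y''\big),\qquad Dy''=\omega Ry.\tag{2.7}$$
Put $y_-=(q/2\omega)y''$ and $y_+=A_1y-y_-$. Both lie in $K$, and $A_0Dy=D(y_+-y_-)$.

Iterating, $A_0^mDy$ is the image under $D$ of a difference of two vectors in $K$ whose sum is $A_1^my$. Since $DK$ spans level 0, we get $\rho_0\le\rho_1$. ∎

**Proposition 5.** Let $Q\le2\omega$, and suppose that every state with a mark is $Q$-positive. For $q<Q$ and $0\le k<L$, the difference $\rho_k-\rho_{k+1}$ has the sign of $2k-q$. Level $k$ dominates on $I_k\cap(-\infty,Q)$, and the real points of $\mathcal B$ below $Q$ are the nonnegative even integers.

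*Proof.* Suppose $k\ge1$, or $k=0$ and $q<0$. Let $\ell>0$ be a left Perron vector of $A_k$ and $r>0$ a right Perron vector of $A_{k+1}$. By (2.6),
$$(\rho_k-\rho_{k+1})\,\ell Dr=(2k-q)\,\ell Rr.\tag{2.8}$$
Both $\ell Dr$ and $\ell Rr$ are positive, which gives the sign. Continuity gives $\rho_0=\rho_1$ at $q=0$.

Suppose $k=0$ and $0<q<Q$. Equation (2.7), with $K$ the nonnegative orthant, gives $|A_0|D\le DA_1$ entrywise. The inequality is strict at the entry from a discrete state $e$ to the discrete partition.

Let $N$ be the diagonal matrix unit at $e$. For small $\epsilon>0$, the matrix $A_1-\epsilon N$ is primitive, its Perron eigenvalue $\rho'$ is less than $\rho_1$, and $|A_0|D\le D(A_1-\epsilon N)$. Applying this inequality to its Perron vector gives $\rho_0\le\rho'<\rho_1$.

The Perron vector of $\hat A_k$ is invariant under permutations of the marks. Its eigenvalue is therefore $\rho_k$, and all other eigenvalues of that level have smaller modulus. This proves dominance on $I_k$. At $q=2k$ we have $\rho_{k+1}=\rho$, while $\rho_{k+1}<\rho$ just to the left. Lemma 1 completes the proof. ∎

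**Twisted boundary conditions.** A reflection inserts a permutation matrix into the traces in (2.5), so some eigenvalues may cancel. The reflection fixes each Perron vector, so (1.1) is unchanged.

Just to the left of $2k$, the branch $\rho_{k+1}$ exceeds all higher levels. Its total coefficient is thus $c_{k+1}$ plus a polynomial of lower degree, and it does not cancel. Lemma 1 can then be applied to the irreducible factor of the characteristic polynomial containing this branch. The statements about crossings, here and in Section IV, therefore hold also for $TPBC_x$.

## III. Strips with $(FBC_y,(T)PBC_x)$ and General Cross Sections

**Proof of Theorem 2.** We show that each state with a mark is $(\omega+1)$-positive. The blocks of slice $a$ form a connected graph. Choose a spanning tree rooted at a marked block, and eliminate the unmarked blocks in order of decreasing depth.

When a block is eliminated, its parent is still present. The edge of $H$ that joins them lies in a clique $C$ of size $\omega$. The parent and the sites $b_u$, $u\in C$, form a clique of $\omega+1$ neighbors of the block. Thus (2.3) applies with $s=\omega+1$ at every step. Now use Proposition 5 with $Q=\omega+1$. ∎

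For the cyclic and Möbius strips of $sq_d$, of any width $L\ge2$, this gives
$$\mathcal B\cap(-\infty,3)=\{0,2\}.$$

The $d$-dimensional analogue of $sq_d$ joins all pairs of sites in each unit cube. For bars of this lattice with sides at least 2, one has $\omega=2^{d-1}$. In three dimensions, for example, $\mathcal B\cap(-\infty,5)=\{0,2,4\}$ for every such cross section.

## IV. Strips with $(PBC_y,(T)PBC_x)$

Let $H$ be the circuit with $L\ge3$ sites. For even $L$, call a state *exceptional* if it has one mark, which consists of all sites of one parity, and all other sites are singletons. There are two such states.

### A. Positivity up to $q=4$

**Lemma 6.** Every nonexceptional state with a mark is 4-positive.

*Proof.* Number the sites modulo $L$ so that $a_0$ is marked and at least one of the following holds:

- $a_1$ is not an unmarked singleton;
- $a_2$ is not in the block of $a_0$.

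If no such numbering exists, a marked block is closed under translation by 2 and the skipped sites are unmarked singletons. The state is then exceptional.

Write $\langle x\rangle$ for the current vertex containing the site $x$. For $j=1,\dots,L-1$, perform the following step on every graph obtained so far. If $\langle a_j\rangle$ is inner and $j$ is the largest index in its block, eliminate it by (2.4), taking
$$(u_1,u_2,u_3;u_4)=\begin{cases}(\langle a_0\rangle,\langle b_0\rangle,\langle b_1\rangle;\ \langle a_2\rangle),&j=1,\\ (\langle a_{j+1}\rangle,\langle b_j\rangle,\langle b_{j+1}\rangle;\ \langle b_{j-1}\rangle),&j\ge2.\end{cases}$$
These vertices are still present and are adjacent to $\langle a_j\rangle$, and the first three form a triangle. We must check that $u_4$ differs from them.

Step 1 occurs only when $a_1$ is an unmarked singleton. The choice of numbering then settles this case.

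For $j\ge2$ we claim that, before step $j$, each $\langle b_i\rangle$ with $j-1\le i\le L-1$ contains only sites $b_h$ with $1\le h\le i$. Step 1 can identify $\langle a_2\rangle$ only with $\langle a_0\rangle$ or $\langle b_0\rangle$, so the claim holds for $j=2$. Step $j$ can identify $\langle b_{j-1}\rangle$ only with $\langle a_{j+1}\rangle$ or $\langle b_{j+1}\rangle$, and either choice preserves the claim for $i\ge j$.

By the claim, $u_4$ contains none of $a_{j+1},b_j,b_{j+1}$. This includes the last step, where $j+1\equiv0$.

Every identification involves a terminal. Each unmarked block is therefore either eliminated or absorbed into a terminal, and only terms remain at the end. ∎

### B. Proof of Theorem 1

For odd $L$, Proposition 5 with $Q=4$ proves the assertions for $q<4$.

For even $L$, Theorem 2 covers $q<3$. For $3\le q<4$, Lemmas 2 and 6 and equation (2.8) give $\rho_2>\rho_3>\dots>\rho_L$, with each $\hat A_k$, $k\ge2$, primitive. The Appendix shows that $\rho_0,\rho_1<\rho_2$. So level 2 dominates there as well.

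It remains to treat $q=4$. By continuity, $\rho(4)=\rho_2(4)$, and $A_2$ and $A_3$ are nonnegative. Equation (2.6) gives $A_2^mD=DA_3^m$.

Every level-2 state occurs in the image under $D$ of some level-3 state: mark a third block, or split one block if there are only two. Thus $D$ maps positive vectors to positive vectors, and $\rho_2(4)\le\rho_3(4)$. We conclude that $\rho_3=\rho$ at $q=4$, while $\rho_3<\rho$ on $(2,4)$. By Lemma 1, $4\in\mathcal B$. ∎

As a check, for $L=3$ the solution in [1] has
$$\rho_1=3(4-q)(5-q),\qquad\rho_2=6(5-q),\qquad\rho_3=6$$
for $q<4$. The successive levels indeed cross at $q=2$ and $q=4$.

## V. Zero-Temperature Critical Points and $q_c$

In [1], the crossings at $q=2$ and $q=4$ are interpreted as zero-temperature critical points of the Ising and four-state antiferromagnets. Theorem 1 establishes these crossings for torus strips of all widths, and it gives $q_c\ge4$. The same lower bound holds for cyclic strips.

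**Proposition 7.** For the cyclic strip of $sq_d$ of every width $L\ge2$, $q_c\ge4$.

*Proof.* Let $\lambda_1,\lambda_2$ be the two eigenvalues of largest modulus in the direct sum of all the $A_{k,\lambda}$. Only one matrix entry has degree $L$ in $q$, and it is the diagonal entry of the discrete state of level 0. For large $q$, therefore, $|\lambda_2|<|\lambda_1|$ and $\lambda_1$ belongs to level 0.

Suppose that $\mathcal B$ misses $[4,\infty)$. The product $|\lambda_1\lambda_2|$ is the spectral radius of an exterior square. Hence $\ln|\lambda_1\lambda_2|-2\ln\rho\le0$ is subharmonic near this half-line. By the maximum principle it is negative at $q=4$. The same argument shows that all levels $k\ge1$ have spectral radius less than $\rho$ there.

Then (2.5) gives $P(G_m,4)\ne0$ for all large $m$. But $G_m$ is not 4-colorable for odd $m$ [1]. ∎

The level matrices also give information above $q=4$. Consider the torus strip with $L=4$. Up to symmetry, level 3 has two states: a discrete one, and one in which two opposite sites share a block.

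In the discrete state with $a_1$ unmarked, eliminating $a_1$ gives a deletion with weight $5-q$, and the identifications $a_0=b_2$, $a_2=b_0$, $b_0=b_2$. The identification $a_0=a_2$ joins two marks and does not contribute. In these four graphs the marks can be attached in $11,3,3,0$ ways that give a state of the first kind, and in $4,2,2,4$ ways that give one of the second kind. The second state has no unmarked block, and its counts are $14$ and $5$. Thus the spectrum of $A_3$ includes that of
$$\begin{pmatrix}61-11q&14\\28-4q&5\end{pmatrix}.$$

At $q=5$ this gives $\rho_3\ge(11+\sqrt{449})/2>16$. Since $L\le5$, the value $\rho_0(5)$ is the growth rate per slice of actual 5-colorings. By [1], it is the largest root of $\lambda^3-17\lambda^2+68\lambda-36$, which is less than 12. Level 0 has the largest eigenvalue for large $q$, so Lemma 1 gives $q_c>5$ for this strip.

## VI. Conclusions

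The crossings at $q=0,2,4$ found by Chang and Shrock on the torus strip of width 3 persist at every width, and there are no others up to $q=4$. Their spacing comes from the factor $2k-q$ in (2.6). The same mechanism proves the integer pattern proposed by Jacobsen and Salas, for $q<\omega+1$, on the class of strips in Theorem 2.

Two questions remain open. We have not determined $\mathcal B\cap[3,4]$ for cyclic strips of general width, where a boundary site contributes the negative factor $3-q$. We have also not decided the suggestion in [1] that $q_c=5$ for the full two-dimensional lattice.

## Appendix: Levels 0 and 1 for Even Widths

Let $L$ be even and $3\le q<4$. We prove that $\rho_0,\rho_1<\rho_2$. We describe the exceptional state $\beta$ whose mark $X$ is the set of even sites; the other one is its translate.

Eliminate the odd singletons of $G_\beta$ in turn. Each gives either a deletion with weight $4-q$ or the identification $b_{j-1}=b_{j+1}$. The only exception occurs at the last step, if all earlier steps were identifications. The neighbors then form a triangle and the weight is $3-q$. Thus
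$$[G_\beta]=(\text{a nonnegative combination of terms})-(q-3)[\Gamma_\beta].\tag{A.1}$$
Here $\Gamma_\beta$ is the term in which all even sites of slice $b$ are identified and $X$ is adjacent to every site.

### 1. Widths $L\ge6$

Call a level-1 state a *companion* of $\beta$ if it has one of the following forms:

- (i) it has the partition of $\beta$, with an odd singleton marked instead;
- (ii) its even sites form two blocks, one of them marked, and its odd sites are singletons.

Let $K$ be the cone of vectors $y\ge0$ such that, for each exceptional state $\beta$, the component $y_\beta$ is at most the sum of the components on its companions. The cone $K$ is generated by the nonexceptional states and the sums $\beta+h$, where $h$ is a companion of $\beta$.

**(a) Each companion $h$ has a nonnegative expansion containing $[\Gamma_\beta]$ with coefficient at least 1.**

For form (ii), use Lemma 6 with $a_0$ marked and $a_2$ in the other even block. Choose the identification $a_2=a_0$ at step 1, and $b_{j-1}=b_{j+1}$ at steps $3,5,\dots,L-1$.

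For form (i), apply (2.1) to the edge between the mark and the even block $Y$. In both resulting graphs eliminate the other $L/2-1$ singletons by (2.4). This is valid because their identifications cannot close a cycle. The contracted graph yields $\Gamma_\beta$ when all identifications are chosen.

In the deleted graph, $Y$ remains as the only inner vertex, with $d\ge L/2+1\ge4$ neighbors. Write (2.2) as
$$(d-q)[\Gamma-Y]+\sum_j\big([\Gamma_j]-[\Gamma-Y]\big).$$
By (2.1), this is a nonnegative combination of terms.

**(b) Every term $\Gamma$ with one mark has $\Gamma^\bullet\in K$.**

Suppose that the coefficient of $\beta$ in $\Gamma^\bullet$ is nonzero. Then each odd site is a vertex by itself, and the remaining vertices induce a connected graph $\Gamma'$. The mark is adjacent to both an even site and an odd site. There are three cases.

- All even sites lie in one vertex. Then $\Gamma'$ is a single edge, and the coefficient is 1. Attaching the mark to an odd neighbor instead gives a companion of form (i) with coefficient 1.
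- Some edge of $\Gamma'$ joins two vertices containing even sites. Identifying its ends creates a loop. By (J), the coefficient of $\beta$ equals the sum of the coefficients of the partitions that split $\Gamma'$ in two and separate these ends. All of these give companions of form (ii).
- Otherwise $\Gamma'$ is a star centered at the mark, with at least two leaves, and the coefficient is 1. Detaching a leaf gives a companion of form (ii) with coefficient 1.

By (A.1), (a) and (b), the cone $K$ satisfies the hypotheses of Lemma 4. Hence $A_1K\subset K$ and $\rho_0\le\rho_1$.

**(c) Comparison with level 2.**

For a level-2 state $s$, Lemma 6 and (b) give $Rs\in K$. Also $Ds\in K$. Indeed, if $Ds$ contains $\beta$, it is either $\beta+h$, or $2\beta+h+h'$ with companions $h,h'$ of form (ii).

If $r>0$, then $Dr$ is interior to $K$. All its components are positive. Moreover, marking two odd singletons in the partition of $\beta$ gives a state whose image contains companions but not $\beta$.

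Let $e$ be a discrete state with two adjacent marks, and let $N$ be the diagonal matrix unit at $e$. The vector $De$ is a sum of two discrete states, on which $Re$ is positive. Neither is exceptional or a companion. So for small $\epsilon>0$ the matrix
$$D(A_2-\epsilon N)-A_1D=(q-2)R-\epsilon DN$$
maps nonnegative vectors into $K$.

Let $r>0$ be the Perron vector of $A_2-\epsilon N$, with eigenvalue $\rho'<\rho_2$. Then $\rho'Dr-A_1Dr\in K$. Since $A_1$ preserves $K$ and $Dr$ is interior, $\rho_1\le\rho'<\rho_2$.

### 2. Width $L=4$

Let $A_1^+$ be obtained from $A_1$ by reversing the sign of the last term in (A.1), for both exceptional states. Then $|A_1|\le A_1^+$. The proof of Lemma 4, applied term by term, gives $|A_0|D\le DA_1^+$. So both $\rho_0$ and $\rho_1$ are at most the spectral radius of $A_1^+$.

Suppose that $Ds$ contains $\beta$ with coefficient $t$. We claim that $Rs\ge t\,\Gamma_\beta^\bullet$.

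- If $t=1$, then $s$ is $\beta$ with one odd singleton also marked. Eliminate the other singleton by the identification $b_0=b_2$, and leave the extra mark alone in its block.
- If $t=2$, then $s$ is discrete with $a_0,a_2$ marked. Choose $\Gamma_5$ at steps 1 and 3 of Lemma 6. The resulting term contains the edge $b_0b_2$, and both marks are adjacent to all of slice $b$. Contract this edge and leave either mark alone.

With (2.6), the claim gives
$$DA_2-A_1^+D\ \ge\ (q-2)R-2(q-3)R=(4-q)R .$$
The argument with $A_2-\epsilon N$ in (c), now using the nonnegative orthant, shows that the spectral radius of $A_1^+$ is less than $\rho_2$. ∎
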